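\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\Ar}{\operatorname{Ar}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\F}{\mathcal F}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{Enumeration of $k$-convex polyominoes\\by width, height and area}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}\maketitle

\begin{abstract}
We determine the generating function of $k$-convex polyominoes by width,
height and area, for every $k\ge2$. When the area is ignored it has a closed
algebraic form, which specializes to the Conway--Guttmann semi-perimeter
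formula recently proved by Prellberg. The proof follows one path that bounces
between two opposite corners until it closes up, cutting the boundary into
independent lattice paths. A continuous version of the construction shows
that the number of $2$-convex polyominoes of area $n$ is
$\exp((2+o(1))\sqrt{\kappa n})$, where $\kappa=\pi^2/3-2\Li_2(-3)$. This
disproves a conjecture of Guttmann and Massazza, in both its original and
its corrected form.
\end{abstract}

\section{Introduction}

A \emph{polyomino} is a finite edge-connected set of cells of the square
lattice, taken up to translation. Its \emph{width}, \emph{height} and
\emph{area} count its columns, rows and cells. It is \emph{convex} if all its
rows and columns are intervals, and its semi-perimeter is then the sum of
its width and height. A path of adjacent cells is \emph{monotone} if it never
uses two opposite directions, and it \emph{bends} wherever its direction
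changes. Following Castiglione and Restivo~\cite{CR}, we call a convex
polyomino \emph{$k$-convex} if any two of its cells are joined within it by a
monotone path having at most $k$ bends. The $2$-convex polyominoes are also
called \emph{$Z$-convex}.

Convex polyominoes were counted by semi-perimeter by Delest and
Viennot~\cite{DV}, by width and height by Lin and Chang~\cite{LC}, and by
all three parameters by Bousquet-M\'elou and F\'edou~\cite{BF}.
Duchi, Rinaldi and Schaeffer~\cite{DRS} counted the $Z$-convex class by width
and height, and Boussicault, Rinaldi and Socci~\cite{BRS} treated the directed
$k$-convex class. For the whole $k$-convex class, Conway and
Guttmann~\cite{CG} conjectured a formula for the semi-perimeter generating
function, and Prellberg~\cite{P} proved it for all $k\ge2$.

Less is known about the area. Its generating function is known for
$k=1$~\cite{CFMRR}. For $k\ge2$ there are polynomial-time counting
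algorithms~\cite{GM,GM2,CM}, but we know of no formula. Let $z(n)$ be the
number of $Z$-convex polyominoes of area $n$. Guttmann and Massazza~\cite{GM}
conjectured that $z(n)$ is asymptotic to a constant times
$n^{-3/2}\exp(\pi\sqrt{11n/4})$. After the numerical data were corrected,
the constant $11/4$ was revised to $17/6$~\cite{CM}.

\subsection{Statement of the results}

Let $Q_k(x,y,q)$ and $C(x,y,q)$ count $k$-convex and convex polyominoes, with
$x$, $y$ and $q$ marking width, height and area. We omit the last argument
when $q=1$. With $\Delta=(1-x-y)^2-4xy$, the formula of Lin and Chang, in the
form given in~\cite[Section~1.1]{DRS}, is
\[
 C(x,y)=\frac{xy(1-x-y-xy)}{\Delta}
       +\frac{4x^2y^2(1-x-y-\sqrt\Delta)}{\Delta^2}.
\]
Define power series without constant term by
\[
 u=\frac{x}{1-v},\qquad v=\frac{y}{1-u},\qquad
 \xi=\frac{u}{1-v},\qquad \eta=\frac{v}{1-u},\qquad \tau=\xi\eta .
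\]

\begin{theorem}\label{thm:closed}
For every $k\ge2$,
\begin{equation}\label{eq:closed}
 \boxed{Q_k(x,y)=C(x,y)-\frac{2x^2y^2}{\Delta^{3/2}}\cdot
 \frac{(\xi+\eta)\tau^{\lfloor k/2\rfloor}+2\tau^{\lceil k/2\rceil}
       +\tau^k+3\tau^{k+1}}{1-\tau^{k+1}}.}
\end{equation}
\end{theorem}

For $x=y=t/(1+t)^2$ we have $\xi=\eta=t$, and \eqref{eq:closed} becomes
\[
 C-Q_k=2\,\frac{2t^{k+4}(1+t)+t^{2k+4}(1+3t^2)}{(1-t)^3(1+t)^5(1-t^{2k+2})},
\]
which is the form in which~\cite{P} proves the Conway--Guttmann formula. For
$k=2$, \eqref{eq:closed} agrees with~\cite[Theorem~1.1]{DRS}. We obtain
Theorem~\ref{thm:closed} by setting $q=1$ in the next result.

\begin{theorem}\label{thm:q}
For every $k\ge2$,
\[
 Q_k(x,y,q)=C(x,y,q)-2S_k-2\sum_{j>k}B_j,
\]
where $B_j$ and $S_k$ are the explicit sums \eqref{eq:B} and \eqref{eq:S},
all of whose terms have nonnegative coefficients.
\end{theorem}

\begin{theorem}\label{thm:area}
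Let $\Li_2(\zeta)=-\int_0^\zeta\log(1-s)\,ds/s$ and
$\kappa=\pi^2/3-2\Li_2(-3)=7.1686\ldots$. Then
\[
 \boxed{\lim_{n\to\infty}\frac{\log z(n)}{\sqrt n}=2\sqrt\kappa=5.3548\ldots}
\]
\end{theorem}

Since $\pi\sqrt{11/4}=5.209\ldots$ and $\pi\sqrt{17/6}=5.288\ldots$, both
versions of the conjecture are false. We do not determine the lower-order
terms of $\log z(n)$, or the corresponding limit for $k\ge3$.

\subsection{Outline of the proof}

Section~\ref{sec:frames} reduces the problem to one diagonal direction and
encodes a polyomino by four lattice paths. In Section~\ref{sec:obstructions},
the need for more than $k$ bends is expressed by a cyclic system of
inequalities, called an obstruction. One bounce path from the leftmost column
decides whether an obstruction exists, except when its length is exactly $k$.
In that case we keep bouncing, turning round at the northeast and southwest
boundaries. Section~\ref{sec:spiral} shows that the resulting spiral closes up
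precisely when there is an obstruction, and that it cuts the boundary into
independent pieces. Sections~\ref{sec:enumeration} and~\ref{sec:closed} sum
over these pieces.

For Theorem~\ref{thm:area} we maximize entropy minus area over continuous
shapes without an obstruction (Section~\ref{sec:shapes}). In
Section~\ref{sec:optimal} we prove that every bounce path of a maximizer
closes up after six segments, and we bound all such shapes by a sharp
algebraic inequality. Section~\ref{sec:conclusion} returns to polyominoes.

Several ingredients come from earlier work. Completions and greedy bounce
paths are used in~\cite{BRS}. The reduction to one direction is that
of~\cite{P}, where it is derived from~\cite{BCM}. The division into a part
that is immediately seen to exceed the bound and a part where a first
violation must be located is also modelled on~\cite{P}, although the two
parts are different here. The entropy of Young diagrams is taken
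from~\cite{V,DVZ}, and was applied to convex polyominoes in~\cite{ST}.

\section{Frames and the two directional degrees}\label{sec:frames}

Points and cells are compared coordinatewise. For a convex polyomino $P$, let
$D_\NE(P)$ be the least $k$ such that any two cells $c\le c'$ are joined by a
north--east path in $P$ with at most $k$ bends. Then $P$ is $k$-convex if and
only if $P$ and its mirror image both have $D_\NE\le k$.

A convex polyomino is its bounding rectangle with a Young diagram removed at
each corner. Restoring the southwest and northeast diagrams gives its
\emph{completion} $\Pi$. A north--east path in $\Pi$ between two cells of $P$
cannot meet the restored diagrams, so bends may be counted in $\Pi$. Call $P$
\emph{rising} if its leftmost column lies entirely below its rightmost column.

\begin{lemma}\label{lem:rising}
If $P$ is not rising, then $D_\NE(P)\le2$.
\end{lemma}
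\begin{proof}
In $\Pi$, the row through the top cell of the leftmost column has full width.
The rows above it reach the right side, and the rows below it reach the left
side. Two comparable cells on the same side of this row are therefore joined
with at most one bend. Otherwise we go north to this row, east along it, and
north again.
\end{proof}

Let $E_k$ count the convex polyominoes with $D_\NE>k$. The mirror image of a
rising polyomino is not rising, so
\begin{equation}\label{eq:reduction}
 Q_k=C-2E_k\qquad(k\ge2).
\end{equation}

\begin{definition}
A \emph{frame} consists of integers $0\le l\le r\le h$ and $0\le b,t\le w$,
together with four lattice paths
\begin{align*}
 U&:(0,l)\to(t,h),& V&:(b,0)\to(w,r)&&\text{with east and north steps},\\
 \alpha&:(0,l)\to(b,0),& \beta&:(t,h)\to(w,r)&&\text{with east and south steps}.
\end{align*}
\end{definition}

The \emph{inner diagram} of a path, or of a portion of it, is the part of its
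bounding box lying below it for $U$ and $\beta$, and above it for $V$ and
$\alpha$. Write $\lambda_U,\lambda_V,\lambda_\alpha,\lambda_\beta$ for the
inner diagrams of the four paths. The signed area enclosed by the frame is
\begin{equation}\label{eq:A0}
 A_0=|\lambda_U|+|\lambda_V|+|\lambda_\alpha|+|\lambda_\beta|-(t-b)(r-l).
\end{equation}

A lattice line is identified with its coordinate. A line of \emph{type $j$} is
vertical for even $j$ and horizontal for odd $j$. A step of type $j$ is a step
between two lines of type $j$. We also name a point by the two lines through
it, in either order. Put $U_j=U$ for even $j$ and $U_j=V$ for odd $j$. For a
line $z\ge0$ of type $j$, let $f(z)$ be the line of type $j+1$ through the
first vertex of $U_j$ on $z$. Put $f(z)=\infty$ if $U_j$ ends before $z$, and
$f(\infty)=\infty$. The map $f$ is nondecreasing on lines of either direction.

\begin{lemma}\label{lem:frame}
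Rising polyominoes are in bijection with frames for which $U\cap V=\emptyset$.
The polyomino has width $w+2$, height $h+2$ and area
$A_0+|\alpha|+|\beta|+2$, where $|\alpha|$ and $|\beta|$ are numbers of steps.
\end{lemma}
\begin{proof}
Name each cell by its northeast corner, and place the bounding rectangle at
$[-1,w+1]\times[-1,h+1]$. Take for $U$ and $V$ the parts of the northwest and
southeast boundaries inside $[0,w]\times[0,h]$. Take for $\alpha$ the boundary
of the southwest diagram from $(-1,l-1)$ to $(b-1,-1)$, translated by $(1,1)$.
Take for $\beta$ the boundary of the northeast diagram from $(t+1,h+1)$ to
$(w+1,r+1)$, translated by $(-1,-1)$. The condition $l\le r$ says that $P$ is
rising. A cell $(i,j)$ of the bounding rectangle lies in $\Pi$ when
$j\le f(i)$ and $i\le f(j)$. It lies in $P$ when, in addition,
\begin{equation}\label{eq:cuts}
 (i,j)\ge\text{some vertex of }\alpha,\qquad
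 (i-1,j-1)\le\text{some vertex of }\beta .
\end{equation}
Conversely, disjoint paths $U,V$ bound a polyomino $\Pi$. The conditions
\eqref{eq:cuts} leave the rows $l,\dots,r+1$ intact. The rows $0,\dots,l$
keep their cells in column $b$, and the rows $r+1,\dots,h+1$ keep their cells
in column $t+1$. The result is therefore a rising polyomino with the given
frame. The area formula follows because the four removed diagrams have sizes
$(t+1)(h+1-l)-|\lambda_U|$, $(w+1-b)(r+1)-|\lambda_V|$,
$bl-|\lambda_\alpha|$ and $(w-t)(h-r)-|\lambda_\beta|$.
\end{proof}

\section{Obstructions and the bounce length}\label{sec:obstructions}

\begin{definition}
A \emph{$k$-obstruction} of a frame consists of lines $z_0,\dots,z_k$ and
$z'_1,\dots,z'_{k+1}$ meeting $[0,w]\times[0,h]$, each of the type given by its
index, such that
\begin{gather*}
 z_{j+1}\ge f(z_j)\quad(0\le j<k),\qquad z'_{j+1}\ge f(z'_j)\quad(1\le j\le k),\\
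 (z_0,z'_1)\ge\text{some vertex of }\alpha,\qquad
 (z_k,z'_{k+1})\le\text{some vertex of }\beta .
\end{gather*}
\end{definition}

\begin{lemma}\label{lem:obstruction}
For $k\ge2$, a rising polyomino has $D_\NE>k$ if and only if its frame has a
$k$-obstruction.
\end{lemma}
\begin{proof}
Let $c=(i,j)\le c'$ be cells of $P$. A path with at most $k$ bends consists of
$k+1$ alternating runs, some possibly empty. Suppose they occupy the columns
and rows $c_0=i,c_1,\dots,c_k$. Then $c_{m+1}\le f(c_m)$, so the coordinate of
$c'$ of type $k$ is at most $f^k(i)$.

Conversely, suppose this inequality holds. Let $c_m$ be the minimum of
$f^m(i)$ and the coordinate of $c'$ of type $m$. Since $c$ and $c'$ lie in
$\Pi$, and $f^2(z)\ge z$, we have $j\le c_1$ and
$c_m\le c_{m+2}\le f(c_{m+1})$ for all $m$, as well as $c_1\le f(c_0)$. Hence
consecutive $c_m$ cross in cells of $\Pi$, and they carry a path from $c$ to
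$c'$. The same argument applies to paths starting in the row $j$. Thus more
than $k$ bends are needed exactly when the point $(f^k(i),f^k(j))$ is at most
$c'-(1,1)$.

By \eqref{eq:cuts}, such a pair gives the obstruction $z_m=f^m(i)$,
$z'_{m+1}=f^m(j)$. Conversely, given an obstruction, take for $c$ and
$c'-(1,1)$ the vertices of $\alpha$ and $\beta$ that occur in it. As $l\le r$,
both $c$ and $c'$ are cells of $P$. Monotonicity of $f$ gives
$c\le(f^k(i),f^k(j))\le c'-(1,1)$.
\end{proof}

Consider the iterates $f^j(0)$ of the vertical line $0$. Here $f(0)=l$, and
$f^2(0)$ is finite because $l\le r$. If $U$ and $V$ have a common vertex, the
iterates never pass it. If they are disjoint, then $f^2(z)>z$, since equality
would make $(z,f(z))$ a common vertex. Consequently
\begin{equation}\label{eq:disjoint}
 U\cap V=\emptyset\iff f^k(0)<\infty=f^{k+1}(0)\ \text{ for some }k\ge2.
\end{equation}
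We call this $k$ the \emph{bounce length}.

If $f^{k+1}(0)<\infty$, then $z_j=z'_j=f^j(0)$ is a $k$-obstruction, because
$(z_k,z'_{k+1})$ lies on $U$ or $V$. If $f^k(0)=\infty$ there is no
$k$-obstruction, because $z_k\ge f^k(0)$. Let $B_k$ count the rising
polyominoes of bounce length $k$, and let $S_k$ count those among them that
have a $k$-obstruction. We have proved that
\begin{equation}\label{eq:split}
 E_k=S_k+\sum_{j>k}B_j .
\end{equation}

\section{The spiral and the least obstruction}\label{sec:spiral}

Fix a frame of bounce length $k$, and orient $\beta$ away from the end of $U_k$.
For a line $z$ of type $j+1$, let $g(z)$ be the largest line of type $j$ with
$f(g(z))\le z$. It passes through the last vertex of $U_j$ on $z$, and it is
undefined if $U_j$ starts beyond $z$. Starting from $z_0=0$, repeat the
following round.
\begin{enumerate}
\item For $j=0,\dots,k-1$, set $z_{j+1}=f(z_j)$.
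\item Choose $z'_{k+1}$ so that $(z_k,z'_{k+1})$ is the first vertex of $\beta$ on $z_k$.
\item For $j=k,\dots,1$, set $z'_j=g(z'_{j+1})$.
\item Choose $z_0$ so that $(z_0,z'_1)$ is the first vertex of $\alpha$ on $z'_1$.
\end{enumerate}
We call this process the \emph{spiral}. It \emph{fails} if $f$ returns $\infty$
or $g$ is undefined.

In the first round $z_k$ lies strictly beyond the end of $U_k$. Hence step~2
is defined, and $z'_k<z_k$. The inequalities
$f(z'_j)\le z'_{j+1}<z_{j+1}=f(z_j)$ then give $z'_j<z_j$ for $1\le j\le k$.
In particular $z'_1<l$, so step~4 is defined. All the steps are monotone.
From one round to the next, therefore, each $z_j$ weakly increases and each
$z'_j$ weakly decreases, and steps~2 and~4 remain defined.

\begin{lemma}\label{lem:spiral}
The frame has a $k$-obstruction if and only if the spiral never fails. In that
case the lines become stationary, and their final positions satisfy
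\[
 n_j:=z_j-z'_j\ge1,\qquad m_j:=z'_{j+1}-z_{j-1}\ge0\qquad(1\le j\le k).
\]
\end{lemma}
\begin{proof}
Each step gives the least $z_j$, or the greatest $z'_j$, allowed by one of the
inequalities of an obstruction. If $(\tilde z,\tilde z')$ is an obstruction,
induction shows that every step is defined, with $z_j\le\tilde z_j$ and
$z'_j\ge\tilde z'_j$. Conversely, a spiral that never fails becomes stationary
by monotonicity, and its final lines form an obstruction. These lines satisfy
$z_0\le b\le f(z'_1)\le z'_2$. Applying $f$ repeatedly gives $m_j\ge0$.
\end{proof}

Suppose that the spiral never fails. Put $j_i=|k+1-i|$ for $0\le i\le2k+2$, and
extend this sequence with period $2k+2$. For $1\le i\le k$, let $s_i\ge1$ be the
value of $z_{j_i}-z'_{j_i}$ in the first round. Let $s_{k+1},s_{k+2},\dots$ be
the distances moved by the lines in the successive assignments, beginning with
the first step~4. Thus $s_i$ is the width of a strip between two lines of type
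$j_i$. Only finitely many $s_i$ are nonzero, and
\begin{equation}\label{eq:n}
 n_j=\sum_{i\ge1,\ j_i=j}s_i\qquad(1\le j\le k).
\end{equation}

The corners of the spiral cut the frame into the following pieces. A
\emph{cap} is a pair of portions that run from one of the four junctions of the
frame to a common line, parallel to the side containing that junction. Its
\emph{base} is the distance between their ends on this line.
\begin{enumerate}
\item[(a)] The first round cuts off a cap of base $s_1$ along the line
$z'_{k+1}$. Its portion on $U_k$ is empty or begins with a step of type $k+1$.
Its portion on $\beta$ ends with a step of type $k$.
\item[(b)] For $1\le i<k$ and $j=k-i$, \emph{block $i$} is the portion of $U_j$
from $(z'_j,z'_{j+1})$ to $(z_j,z_{j+1})$ in the first round. It has $s_i$ steps
of type $j+1$ and $s_{i+1}$ steps of type $j$. It begins with a step of type
$j+1$ and ends with a step of type $j$.
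\item[(c)] For $i\ge k$, \emph{block $i$} is the portion travelled by a corner of
the spiral when its two lines move by $s_i$ and $s_{i+1}$. (Block $k$ starts at
$(0,l)$.) It has $s_i$ steps of type $j_i$ and $s_{i+1}$ steps of type $j_{i+1}$.
It is empty or ends, in the direction of travel, with a step of type $j_i$.
It lies on $\alpha$ if $j_{i+1}=0$, on $\beta$ if $j_{i+1}=k+1$, and on $U$ or
$V$ otherwise.
\item[(d)] For $1\le j<k$, there remains the portion of $U_{j+1}$ between the
final points $(z_{j-1},z_j)$ and $(z'_{j+1},z'_{j+2})$, with $m_j$ and
$m_{j+1}$ steps of the two types. There also remain a cap of base $m_1$ at
$(b,0)$ and a cap of base $m_k$ at the end of $U_{k+1}$.
\end{enumerate}

\begin{proposition}\label{prop:pieces}
This is a bijection from the polyominoes counted by $S_k$ to all choices of
$s$, $m$ and pieces as in {\rm(a)--(d)}.
\end{proposition}
\begin{proof}
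The conditions on first and last steps say exactly that each corner of the
spiral is the first or last vertex of its path on the relevant line, as the
four steps require. Conversely, let the pieces be given. The numbers $n_j$,
$m_j$, the strips of types $0$ and $k+1$, and the depths of the three caps
determine the size of the frame and the final lines
\[
 z_0\le z'_2<z_2\le z'_4<\cdots,\qquad z'_1<z_1\le z'_3<z_3\le\cdots .
\]
The blocks, attached in the order of their indices, fill the portions of the
frame that border the strips of types $0$ and $k+1$ and the strips $[z'_j,z_j]$.
The pieces (d) fill the remaining portions. By (a) and (b), the resulting frame
has bounce length $k$ and the prescribed first round, so it is the frame of a
polyomino by \eqref{eq:disjoint}. By (c) and induction on $i$, its spiral makes
the prescribed moves. It never fails, so Lemma~\ref{lem:spiral} applies.
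\end{proof}

\section{Enumeration by width, height and area}\label{sec:enumeration}

Put $a_j=x$ for even $j$ and $a_j=y$ for odd $j$. Write
$(\zeta)_m=\prod_{i=0}^{m-1}(1-\zeta q^i)$, so that the Gaussian binomial
coefficient is $\qb{m+n}{m}=[\zeta^n]\,1/(\zeta)_{m+1}$. Define
\begin{gather*}
 K(m,n)=[\zeta^n]\frac1{(q\zeta)_m},\\
 \Theta_c(m)=\sum_{e\ge0}[\zeta^m]\frac{(cq)^e}{(q\zeta)_e(q\zeta)_{e+1}},\qquad
 \Psi_c(m)=\sum_{e\ge0}[\zeta^m]\frac{(cq)^e}{(\zeta)_{e+1}(q\zeta)_{e+1}},\\
 \Xi_k(m)=\sum_{n,e\ge0}a_{k+1}^{n+e}q^{n+e+1}\,\Psi_{a_k}(n)\,
   [\zeta^{m-1}]\frac1{(\zeta)_{n+e+1}(q^{n+1}\zeta)_{e+1}} .
\end{gather*}

\begin{proposition}\label{prop:series}
For $k\ge2$,
\begin{equation}\label{eq:B}
 B_k=x^2y^2q^2\sum_{d_2,\dots,d_k\ge1}\Theta_y(d_2)\,\Xi_k(d_k)
 \prod_{j=2}^ka_j^{d_j}\prod_{j=2}^{k-1}K(d_j,d_{j+1})
\end{equation}
and
\begin{equation}\label{eq:S}
 S_k=x^2y^2q^3\sum_{s,m}q^{n_1m_1+\dots+n_km_k}\,W(s)\,W'(m).
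\end{equation}
Here $m$ ranges over $k$-tuples of nonnegative integers, and $s$ over finitely
supported sequences of nonnegative integers with $s_1,\dots,s_k\ge1$. The
numbers $n_j$ are given by \eqref{eq:n}, and
\begin{align*}
 W(s)&=\Theta_{a_{k+1}}(s_1-1)\prod_{i\ge1}a_{j_i}^{s_i}
   \prod_{i=1}^{k-1}q^{s_i}K(s_i,s_{i+1}-1)\prod_{i\ge k}q^{s_ih_i}K(s_i,s_{i+1}),\\
 W'(m)&=\Psi_y(m_1)\Psi_{a_k}(m_k)\prod_{j=1}^ka_{j+1}^{m_j}
   \prod_{j=1}^{k-1}\qb{m_j+m_{j+1}}{m_j}.
\end{align*}
The exponent $h_i$ is $1$ if $j_{i+1}\in\{0,k+1\}$. Otherwise it is the sum of
the $s_{i'}$ with $1\le i'\le i-2$ and $j_{i'}=j_{i+1}$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:frame}, apart from a factor $x^2y^2q^2$, each unit strip of
type $j$ has weight $a_j$, and each unit of $A_0$ and each step of $\alpha$ or
$\beta$ has weight $q$.

Suppose that a portion of $U$ or $V$ has $m$ steps of one type and $n$ of the
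other. Its inner diagram consists of one line of cells for each of the $n$
steps, and the lengths of these lines form an arbitrary multiset in
$\{0,\dots,m\}$. An unrestricted portion thus has weight $\qb{m+n}{m}$. The
end condition in (c) excludes the length $0$ and gives $K(m,n)$. On $\alpha$ or
$\beta$ that condition excludes the length $m$ instead. After the steps
themselves are weighted, it gives $q^mK(m,n)$. The same count, applied to both
portions of a cap of depth $e$, gives $\Psi$ for an unrestricted cap. It gives
$\Theta$ if the portion on $U$ or $V$ is empty or meets the base line with a
perpendicular step.

To count $B_k$, put $z_j=f^j(0)$ and $d_j=z_j-z_{j-2}$. The staircase through the
points $(z_j,z_{j+1})$ cuts off a cap of base $d_2$ at $(b,0)$, with weight
$\Theta_y(d_2)$. For $2\le j<k$ it cuts off the inner diagram of the portion of
$U_j$ from $(z_{j-2},z_{j-1})$ to $(z_j,z_{j+1})$, with weight $K(d_j,d_{j+1})$.

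We describe the rest for even $k$; for odd $k$ the directions are exchanged.
The line $z_k>t$ first meets $\beta$ at some height $z_{k-1}+n=h-e$. To the right
of this line is an unrestricted cap of base $n$. To its left, above the line
$z_{k-1}$, lie an unrestricted portion of $U$ with $n+e$ north steps and a portion
of $\beta$ with $e$ south steps. The latter ends with an east step, and each of
its east steps has $n$ further cells beneath its bounding box. The two portions
have $d_k$ east steps in all. This gives $\Xi_k(d_k)$ and proves \eqref{eq:B}.

To count $S_k$, use Proposition~\ref{prop:pieces}. The final lines form a closed
path that encloses $k$ rectangles, with sides $n_j$ and $m_j$. The rest of $A_0$
lies in the caps and inner diagrams cut off by this path. The pieces (d) give
$W'(m)$. The cap (a) has the weight $q\,\Theta_{a_{k+1}}(s_1-1)$, the factor $q$
coming from the last step on $\beta$. A block (b) has one more prescribed step
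than a block (c), and has weight $q^{s_i}K(s_i,s_{i+1}-1)$. A block (c) has weight
$K(s_i,s_{i+1})$, times $q^{s_i}$ if it lies on $\alpha$ or $\beta$.

It remains to count the rectangles that lie between blocks. If
$1\le j_i,j_{i+1}\le k$, block $i$ is attached to one end of the portion already
explored. The inner diagram of that portion gains the inner diagram of the
block and a rectangle. One side of the rectangle is $s_i$, and the other is the
total width of the earlier strips of type $j_{i+1}$, which is $h_i$. If
$j_i\in\{0,k+1\}$, the strip $s_i$ lies between blocks $i-1$ and $i$. The distance
between their bounding boxes is the total width of the strips of type $j_{i+1}$
before $s_{i-1}$, which is again $h_i$. This proves \eqref{eq:S}.
\end{proof}

Theorem~\ref{thm:q} follows from \eqref{eq:reduction}, \eqref{eq:split} and
Proposition~\ref{prop:series}.

\section{Proof of the closed form}\label{sec:closed}

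Set $q=1$, and take $x,y>0$ small enough for all the series to converge. Let
$(u_j,\xi_j)$ be $(u,\xi)$ for even $j$ and $(v,\eta)$ for odd $j$. Then
$a_j=u_j(1-u_{j+1})$, and
\[
 \delta:=\sqrt\Delta=1-u-v=(1-u_{j+1})(1-\xi_j)=(1-u)(1-v)(1-\tau).
\]
Define
\begin{align*}
 G_2(\zeta)&=\sum_m\Theta_y(m)\zeta^m=\frac{1-\zeta}{(1-\zeta)^2-y},&
 G_{j+1}(\zeta)&=G_j\Big(\frac{a_j}{1-\zeta}\Big),\\
 F_2(\zeta)&=\sum_m\Psi_y(m)\zeta^m=\frac1{(1-\zeta)^2-y},&
 F_{j+1}(\zeta)&=\frac1{1-\zeta}F_j\Big(\frac{a_j}{1-\zeta}\Big).
\end{align*}
These recursions carry out the summations over $d_j$ in \eqref{eq:B} and over
$m_{j-1}$ in \eqref{eq:S}. To solve them, put $\ell_j(\zeta)=1-u_{j+1}-\zeta$ and
$\varphi_j(\zeta)=(u_j-\zeta)/\ell_j(\zeta)$. Direct substitution gives
\begin{gather*}
 \varphi_j\Big(\frac{a_j}{1-\zeta}\Big)=\xi_j\varphi_{j+1}(\zeta),\qquad
 (1-\zeta)\,\ell_j\Big(\frac{a_j}{1-\zeta}\Big)=(1-u_{j+1})\ell_{j+1}(\zeta),\\
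 G_2=\frac{(1-\varphi_2)(1-\eta\varphi_2)}{\delta(1-\eta\varphi_2^2)},\qquad
 F_2=\frac{1-\varphi_2}{(1-u)\ell_2(1-\eta\varphi_2^2)}.
\end{gather*}
Write the two square roots of $a_k$ as $\sigma=(1-u_{k+1})\chi$, where
$\chi^2=\xi_k$, and put $\Gamma=\xi_2\cdots\xi_{k+1}$. Then
$\varphi_{k+2}(\sigma)=-\chi$ and $\eta\Gamma^2\xi_k=\tau^{k+1}$. Hence
\begin{align}
 G_{k+2}(\sigma)&=\frac1\delta+\frac{(1+\eta)\Gamma\chi+2\tau^{k+1}}{\delta(1-\tau^{k+1})},\label{eq:G}\\
 F_{k+2}(\sigma)&=\frac{1+\Gamma\chi}{(1-\chi)(1-\tau^{k+1})\prod_{j=0}^{k+1}(1-u_j)}.\label{eq:F}
\end{align}

\subsection{The sum over bounce lengths}

For $\sigma^2=a_k$ put
\[
 c_k(\sigma)=\frac1{2\sigma((1-\sigma)^2-a_{k+1})}=\frac{(1+\chi)^2}{2\delta^2\chi}.
\]
Summing over the two signs gives $\sum c_k=2/\delta^2$ and
$\sum c_k\chi=(1+\xi_k)/\delta^2$. With $Z=1-\zeta$, the definition of $\Xi_k$
and a partial fraction expansion give
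\begin{align*}
 \sum_{m\ge1}\Xi_k(m)\zeta^{m-1}
 &=\frac{Z^2}{(Z^2-a_{k+1})((Z-a_{k+1})^2-a_kZ^2)}\\
 &=\sum_{\sigma^2=a_{k-1}}\frac{c_{k-1}(\sigma)}{Z-\sigma}
  -\sum_{\sigma^2=a_k}\frac{c_k(\sigma)}{Z-a_{k+1}/(1-\sigma)} .
\end{align*}
Therefore
\[
 \Xi_k(m)=\sum_{\sigma^2=a_{k-1}}c_{k-1}(\sigma)(1-\sigma)^{-m}
  -\sum_{\sigma^2=a_k}c_k(\sigma)\Big(1-\frac{a_{k+1}}{1-\sigma}\Big)^{-m}.
\]
The right side vanishes at $m=0$, and $K(0,n)=0$ for $n>0$. We may thus allow
$d_j=0$ in \eqref{eq:B}, and obtain $B_k=x^2y^2(\Lambda_{k-1}-\Lambda_k)$ with
$\Lambda_k=\sum_{\sigma^2=a_k}c_k(\sigma)G_{k+2}(\sigma)$. By \eqref{eq:G},
$\Lambda_k$ tends to $2/\delta^3$, and the sum telescopes to
\begin{equation}\label{eq:Bsum}
 \sum_{j>k}B_j=x^2y^2\,\frac{(1+\eta)(1+\xi_k)\Gamma+4\tau^{k+1}}{\delta^3(1-\tau^{k+1})}.
\end{equation}

\subsection{The sum over spirals}

At $q=1$ the sums over $s$ and $m$ in \eqref{eq:S} separate. Summing over
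$s_{k+1},s_{k+2},\dots$ iterates the maps $\zeta\mapsto a_j/(1-\zeta)$ from $0$,
and so replaces $a_1^{s_k}$ by $u_1^{s_k}$. For $j=1,\dots,k-1$ in turn, we then
use
\[
 a_{j+1}^m\sum_{n\ge1}K(m,n-1)u_j^n=u_j\,u_{j+1}^m .
\]
The last sum is
$\sum_{m\ge1}\Theta_{a_{k+1}}(m-1)u_k^m=u_k(1-u_k)/((1-u_k)^2-a_{k+1})=u_k/\delta$.
Thus $\sum_sW(s)=u_1\cdots u_k/\delta$.

Since $\Psi_{a_k}(m)=\sum_{\sigma^2=a_k}(1-\sigma)^{-m-1}/(2\sigma)$, formula
\eqref{eq:F} gives
\[
 \sum_mW'(m)=\sum_{\sigma^2=a_k}\frac{F_{k+2}(\sigma)}{2\sigma}
 =\frac{1+\Gamma}{\delta(1-\tau^{k+1})\prod_{j=0}^{k+1}(1-u_j)} .
\]
Put $\Gamma'=\xi_1\cdots\xi_k$, so that $\Gamma\Gamma'=\tau^k$. Multiplying the
two sums, we find
\begin{equation}\label{eq:Ssum}
 S_k=x^2y^2\,\frac{(1-\tau)(\Gamma'+\tau^k)}{\delta^3(1-\tau^{k+1})}.
\end{equation}
For $k=2i$ we have $\Gamma=\Gamma'=\tau^i$ and $\xi_k=\xi$. For $k=2i+1$ we have
$\Gamma=\xi\tau^i$, $\Gamma'=\eta\tau^i$ and $\xi_k=\eta$. In both cases the
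numerators in \eqref{eq:Bsum} and \eqref{eq:Ssum} add up to
$(\xi+\eta)\tau^{\lfloor k/2\rfloor}+2\tau^{\lceil k/2\rceil}+\tau^k+3\tau^{k+1}$.
This proves Theorem~\ref{thm:closed}.

\section{Continuous shapes}\label{sec:shapes}

From now on $k=2$, and $x,y$ denote coordinates in the plane.

\subsection{Profiles and their entropy}

A \emph{profile} is a $1$-Lipschitz function $\omega(s)\ge|s|$ with finite area
$\Ar(\omega)=\frac12\int(\omega-|s|)\,ds$. It describes the boundary
$X=(\omega+s)/2$, $Y=(\omega-s)/2$ of a continuous Young diagram, and
$\rho=(1-\omega')/2$ is its density of vertical steps. We use the uniform norm,
in which the profiles of area at most $M$ form a compact set. Put
\[
 H(a,a')=a\log\frac{a+a'}a+a'\log\frac{a+a'}{a'},\qquad
 \Ent(\omega)=\int H(|dX|,|dY|),\qquad J=\Ent-\Ar .
\]
Gibbs' inequality states that
\begin{equation}\label{eq:gibbs}
 H(a,a')\le-a\log p-a'\log p'\qquad(p,p'\ge0,\ p+p'\le1),
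\end{equation}
with equality when $(p,p')=(a,a')/(a+a')$. We call $p$ and $p'$ the \emph{shares}
of the two directions. Since $\Ar(\omega)=\int s(\rho-1_{s<0})\,ds$, we have
\begin{equation}\label{eq:KL}
 J(\omega)=\frac{\pi^2}6-\int D(\rho\,\|\,\rho_0)\,ds,\qquad
 \rho_c(s)=\frac1{1+e^{s-c}},
\end{equation}
where $D(p\|p')=p\log\frac p{p'}+(1-p)\log\frac{1-p}{1-p'}$. As $D$ is convex,
$J$ is concave and upper semicontinuous. The shares $e^{-Y/2}$ and $1-e^{-Y/2}$
show also that $J\le\pi^2/3-\Ar/2$.

A partition $\lambda$, scaled by $\varepsilon$, has a profile
$\omega_{\varepsilon\lambda}$. The next lemma is a form of the large deviation
estimates in~\cite{DVZ}.

\begin{lemma}\label{lem:ldp}
Let $\omega$ be a profile, $\theta>0$ and $q=e^{-\varepsilon}$. There is a
neighbourhood $N$ of $\omega$ such that the following hold for all small
$\varepsilon$.
\begin{enumerate}
\item[(i)] The sum of $q^{|\lambda|}$ over the partitions with
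$\omega_{\varepsilon\lambda}\in N$ is at most $e^{(J(\omega)+\theta)/\varepsilon}$.
\item[(ii)] At least $e^{(\Ent(\omega)-\theta)/\varepsilon}$ partitions satisfy
$\|\omega_{\varepsilon\lambda}-\omega\|\le\theta$ and
$\varepsilon^2|\lambda|\le\Ar(\omega)+\theta$, and have $O(1/\varepsilon)$ rows
and columns.
\end{enumerate}
\end{lemma}
\begin{proof}
Encode $\lambda$ by the indicators $\rho^{(j)}$ of its vertical steps, for
$j\in\mathbb Z+\frac12$. Then $|\lambda|=\sum_jj(\rho^{(j)}-1_{j<0})$. The sites
with $\varepsilon|j|>M$ contribute at most
$\prod(1+q^{|j|})\le\exp((2e^{-M}+o(1))/\varepsilon)$. Divide $[-M,M]$ into short
intervals. If $N$ is small, it nearly fixes the numbers $a,a'$ of steps of each
kind in each interval, and these can be arranged in at most $e^{H(a,a')}$ ways.
The averages of $\rho$ over the intervals converge to $\rho$ almost everywhere as
the mesh tends to zero. Taking $M$ large and the mesh small proves (i).

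For (ii), intersect the diagram of $\omega$ with a large square and inscribe a
fine polygon in its boundary. The first operation loses arbitrarily little
entropy, and the second loses none, since $H$ is concave. Take all lattice paths
through the rounded vertices of the polygon, and apply Stirling's formula.
\end{proof}

\subsection{Admissible shapes}

A \emph{shape} consists of four profiles and a rectangle $[b,t]\times[l,r]$,
taken up to translation, with sides $\mu=t-b\ge0$ and $\nu=r-l\ge0$. The profiles
define the four unbounded curves
\[
 U:(t-X,\,l+Y),\quad V:(b+X,\,r-Y),\quad
 \alpha:(b-X,\,l-Y),\quad \beta:(t+X,\,r+Y).
\]
Let $\Ent$ be the sum of their entropies, and put $A=\sum\Ar(\omega)-\mu\nu$. This
is the signed area between the upper curves $U,\beta$ and the lower curves
$\alpha,V$. We shall maximize
\[
 \F=\Ent-A=\sum J(\omega)+\mu\nu .
\]
By \eqref{eq:A0}, a frame with $t\ge b$, scaled by $\varepsilon$, gives a shape
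with $A=\varepsilon^2A_0$.

An \emph{obstruction} of a shape consists of real numbers
$x_0,x_1,x_2,y_0,y_1,y_2$ such that
\begin{itemize}
\item $(x_0,y_1)$ and $(x_1,y_2)$ are strictly northwest of $U$;
\item $(x_1,y_0)$ and $(x_2,y_1)$ are strictly southeast of $V$;
\item $(x_0,y_0)$ is strictly northeast of $\alpha$, and $(x_2,y_2)$ is strictly
southwest of $\beta$.
\end{itemize}
These conditions force $b<x_1<t$ and $l<y_1<r$. A \emph{weak obstruction} allows
the points to lie on the curves. A shape with no obstruction is
\emph{admissible}; this is a closed condition. Put
$\mathcal L(a)=-\int_0^a\log(1-e^{-s})\,ds$, so that $\mathcal L(\infty)=\pi^2/6$.

\begin{lemma}\label{lem:shapes}
\begin{enumerate}
\item[(i)] The shape of a frame with no $2$-obstruction is admissible. A frame
whose shape has no weak obstruction has no $2$-obstruction.
\item[(ii)] Change the profiles of an admissible shape by at most $\theta$, and
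move each side of its rectangle inwards by some $\theta'\ge\theta>0$. The new
shape has no weak obstruction.
\item[(iii)] In an admissible shape, the diagrams of $U$ and $V$ contain the
rectangle $[b,t]\times[l,r]$, and
\begin{equation}\label{eq:tight}
 \F\le 2\pi^2/3+2\mathcal L(\min(\mu,\nu))-\mu\nu .
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A $2$-obstruction is a weak obstruction, with $(z_0,z_1,z_2)=(x_0,y_1,x_2)$ and
$(z'_1,z'_2,z'_3)=(y_0,x_1,y_2)$ before scaling. Conversely, a point strictly on
one side of a lattice path remains weakly on that side when its coordinates are
rounded to the nearest integers. Round an obstruction in this way, raise
$x_0,y_0$ to $0$ if they are negative, and lower $x_2,y_2$ to $w,h$ if they are
larger. The result is a $2$-obstruction.

(ii) The curves $U,V,\alpha,\beta$ move strictly northwest, southeast, northeast
and southwest, respectively. A weak obstruction of the new shape would be an
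obstruction of the old one.

(iii) Suppose that $(t,l)$ is strictly southeast of $V$. Take $x_1=x_2$ slightly
less than $t$, take $y_0=y_1$ slightly greater than $l$, and take $-x_0$ and $y_2$
large. This is an obstruction. The argument for $(b,r)$ and $U$ is symmetric.

For a diagram containing a $\mu\times\nu$ rectangle, apply \eqref{eq:gibbs} with
shares $e^{-Y},1-e^{-Y}$ where $Y<\nu$, and with shares $e^{\nu-Y},1-e^{\nu-Y}$
elsewhere. This gives $J\le\mathcal L(\nu)+\pi^2/6-\mu\nu$. The roles of $\mu$ and
$\nu$ may be exchanged. The other two profiles have $J\le\pi^2/6$.
\end{proof}

Since $2\pi^2/3<7<\kappa$, we can fix $M_0$ so that the right side of
\eqref{eq:tight} is less than $7$ whenever $\max(\mu,\nu)\ge M_0$.

\section{The optimal shape}\label{sec:optimal}

Call a shape \emph{regular} if $\mu,\nu>0$ and its four densities satisfy
$0<\rho<1$ almost everywhere. Its curves are then graphs of strictly monotone,
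locally absolutely continuous functions. Write $U$ as $x=L(y)$, write $V$ as
$x=R(y)$, and write the other two as $y=\alpha(x)$ and $y=\beta(x)$. Extend these
four functions to continuous monotone maps of $[-\infty,\infty]$ to itself. For
$l\le y\le r$ define
\[
 \gamma_1(y)=R(\alpha(L(y))),\qquad \gamma_2(y)=L(\beta(R(y))),\qquad
 \gamma=\gamma_1-\gamma_2 .
\]
An obstruction with given $x_1$ and $y_1\in(l,r)$ exists exactly when
$\gamma_1(y_1)<x_1<\gamma_2(y_1)$. A regular shape is therefore admissible if and
only if its \emph{gap} $\gamma$ is nonnegative. The gap depends continuously on
$y$ and on the shape. We call a regular shape \emph{closed} if $\gamma\equiv0$.

\subsection{Closed shapes}

\begin{proposition}\label{prop:closed}
Every closed shape has $\F\le\kappa$. There is a closed shape with $\mu=\nu$,
$A=\kappa$ and $\Ent=2\kappa$.
\end{proposition}
\begin{proof}
The equalities $\gamma(l)=\gamma(r)=0$ give $R(l)=t$ and $L(r)=b$. For
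$y_1\in(l,r)$ put
\[
 x_0=L(y_1),\quad y_0=\alpha(x_0),\quad x_2=R(y_1),\quad y_2=\beta(x_2),\quad
 x_1=R(y_0)=L(y_2).
\]
As $y_1$ increases, so do $x_0$ and $x_2$, while $x_1,y_0,y_2$ decrease. The six
points in the definition of an obstruction sweep out the four curves exactly
once. The lengths $a=y_1-y_0$ and $a'=x_2-x_1$ both increase from $0$ to $\infty$.

The curve traced by $(x_1,y_1)$ divides the shape into two parts. We measure the
southwest part by its vertical sections, which have length $a$, and the northeast
part by its horizontal sections, which have length $a'$. This gives
\begin{equation}\label{eq:A}
 A=\int a\,(|dx_0|+|dx_1|)+\int a'\,(|dy_1|+|dy_2|).
\end{equation}
Put $p=e^{-a/2}$, $p'=e^{-a'/2}$, $m=pp'$ and $\Phi=1/((1-m)(1+3m))$. At three of
the six points we use the following shares.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c}
 \text{point}&\text{share of }|dx|&\text{share of }|dy|&\text{sum}\\\hline
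 (x_0,y_1)&p(1+m)/(p+p')&p'(1-p^2)/(p+p')&1\\
 (x_0,y_0)&p(p+p')/(1+m)&(1-p^2)/(1+m)&1\\
 (x_1,y_0)&p(p+p')(1-p'^2)\Phi&(1+m)(1-p^2)\Phi&1-m(p-p')^2\Phi
\end{array}
\]
The shares at the other three points are obtained by the exchanges
$p\leftrightarrow p'$, $x_0\leftrightarrow y_2$, $x_1\leftrightarrow y_1$ and
$x_2\leftrightarrow y_0$. Every sum is at most $1$, so \eqref{eq:gibbs} applies.

Each coordinate occurs at two points. The products of its two shares are
\[
 p^2\ \text{ for }x_0,\qquad (1-p^2)^2\Phi\ \text{ for }y_0,\qquad
 p'^2(1-p^2)^2\Phi\ \text{ for }y_1,
\]
and symmetrically for $y_2,x_2,x_1$. Now use \eqref{eq:A}, together with
$da=|dy_0|+|dy_1|$ and $da'=|dx_1|+|dx_2|$. We obtain
\begin{align*}
 \Ent-A&\le-2\int\log(1-e^{-a})\,da-2\int\log(1-e^{-a'})\,da'-\int\log\Phi\;d(a+a')\\
 &=\frac{2\pi^2}3+2\int_0^1\log\big((1-m)(1+3m)\big)\frac{dm}m=\kappa .
\end{align*}

For equality, take $a'=a$, so that $m=e^{-a}$, and prescribe
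\begin{gather*}
 |dx_0|=|dy_2|=\frac{2m(1+m)\,da}{(1-m)(1+3m)},\\
 |dx_1|=|dy_1|=\frac{2m\,da}{1+3m},\qquad
 |dx_2|=|dy_0|=\frac{(1+m)\,da}{1+3m}.
\end{gather*}
Choose the constants of integration so that $y_0=y_1$ and $x_1=x_2$ at $a=0$, and
$x_0=x_1$ and $y_1=y_2$ at $a=\infty$. The six points then trace a closed shape
with $\mu=\nu=\frac23\log4$. At each point the two increments are proportional to
the shares, and the shares sum to $1$. Hence $\F=\kappa$. Finally, \eqref{eq:A}
gives
\[
 A=2\int_0^\infty a\Big(\frac m{1-m}+\frac{3m}{1+3m}\Big)da=\kappa .\qedhere
\]
\end{proof}

\subsection{A maximizer is closed}

\begin{proposition}\label{prop:max}
Every admissible shape has $\F\le\kappa$.
\end{proposition}
\begin{proof}
Admissible shapes with $\F\ge\kappa$ exist. They have $\mu,\nu\le M_0$, and their
profiles have bounded area because $J\le\pi^2/3-\Ar/2$. By compactness and upper
semicontinuity, $\F$ attains its maximum at some admissible shape. This shape has
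$\mu\nu>0$, since $\F\le2\pi^2/3+\mu\nu$. We show in four steps that it is closed.

\emph{The maximizer is regular.}
Suppose that one density equals $0$ or $1$ on a set of positive measure. Replace it
by $(1-\theta)\rho+\theta\rho_0$. The integrand in \eqref{eq:KL} increases nowhere,
and on that set it decreases by an amount of order $\theta\log(1/\theta)$. The
profile moves by $O(\theta)$, so Lemma~\ref{lem:shapes}(ii) restores admissibility
at a cost $O(\theta)$. For small $\theta$ this contradicts maximality.

\emph{Unconstrained arcs.}
By continuity, a small change of the shape that leaves $\gamma$ unaltered near its
zeros preserves admissibility. Call an arc \emph{free} if small changes of that arc
have this property. On a compact free arc, choose $c$ so that $\rho_c$ and $\rho$
have the same integral. Among densities with this integral,
$\int D(\rho\|\rho_0)$ and $\int D(\rho\|\rho_c)$ differ by a constant. Moving
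$\rho$ slightly towards $\rho_c$ would therefore increase $\F$, unless
$\rho=\rho_c$. Thus a free arc lies on a translate of Vershik's curve,
\begin{equation}\label{eq:vershik}
 c_1e^{-X}+c_2e^{-Y}=1\qquad(c_1,c_2>0).
\end{equation}

\emph{A positive gap is strictly convex.}
Lemma~\ref{lem:shapes}(iii) gives $R(l)\ge t$ and $L(r)\le b$. For $l<y<r$, the
value $\gamma_1(y)$ uses one point of $\alpha$, one point of $U$ below height $r$,
and one point of $V$ below height $l$. The value $\gamma_2(y)$ uses one point of
$\beta$, one point of $V$ above height $l$, and one point of $U$ above height $r$.
These six points move strictly monotonically with $y$, so no point is used twice.

Let $I$ be a component of $\{y\in[l,r]:\gamma(y)>0\}$. The six arcs traced as $y$
runs through the interior of $I$ are free. By \eqref{eq:vershik}, $e^x$ is affine
in $e^{-y}$ along $U$, and $e^y$ is affine in $e^x$ along $\alpha$. Likewise
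$e^{-x}$ is affine in $e^y$ along $V$, and $e^{-y}$ is affine in $e^{-x}$ along
$\beta$. Both $\gamma_1$ and $\gamma_2$ are decreasing, so on $I$ we have
\[
 e^{-\gamma_1(y)}=c_3-c_4e^{-y},\qquad e^{\gamma_2(y)}=c_5-c_6e^{y},
\]
with positive constants. Hence $\gamma_1$ is strictly convex, $\gamma_2$ is strictly
concave, and $\gamma$ is strictly convex on $I$. It cannot vanish at both ends of
$I$, so $I$ contains $l$ or $r$. After a half-turn we may suppose that $l\in I$.

\emph{The end of the interval.}
Fix $y_*$ in the interior of $I$, and put $x_*=L(y_*)$ and $T=L^{-1}$. On
$(-\infty,x_*]$, subtract $\theta\,(T+\alpha-T(x_*)-\alpha(x_*))$ from both $T$ and
$\alpha$. This small change moves $l$ slightly, preserves $A$, and leaves $\gamma$
unaltered beyond $y_*$. It replaces the slopes $T'$ and $-\alpha'$ by convex
combinations of the two. As $H(1,\cdot)$ is strictly concave, it increases $\Ent$
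unless $T'=-\alpha'$ almost everywhere. Hence $T+\alpha=2l$ on $(-\infty,x_*]$.

The same argument applies to $U$ and $\beta$ above the height $\beta(R(y_*))$, and
gives $L+\beta^{-1}=2t$ there. Consequently
\[
 \gamma(y)=R(2l-y)+R(y)-2t\qquad(l\le y\le y_*).
\]
A short arc of $V$ around height $l$ affects $\gamma$ only near $l$, so it is free,
and $R$ is differentiable at $l$. Thus $\gamma$ has right derivative $0$ at $l$.
Being convex, it increases on $I$, and so $I=[l,r]$. But then $\gamma$ has no zeros,
and a small increase of $\mu$ preserves admissibility and increases $\F$.

This contradiction shows that $\gamma\equiv0$, and Proposition~\ref{prop:closed}
completes the proof.
\end{proof}

\section{Proof of the asymptotic formula}\label{sec:conclusion}

For the upper bound, put $\varepsilon=\sqrt{\kappa/n}$ and $q=e^{-\varepsilon}$.
Write $(q)_m=\prod_{i\le m}(1-q^i)$, and note that
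$1/(q)_m\le\exp(\mathcal L(\varepsilon m)/\varepsilon)$. We estimate the total weight
$z(n)q^n$.

If neither $P$ nor its mirror image is rising, then $P$ has a row of full width.
Cutting along this row, and then along a highest and a lowest column, gives four
partitions of total size $n$. These determine $P$ up to $n^{O(1)}$ choices. If $P$
is rising and $t<b$, its four inner diagrams have total size at most $n$ by
\eqref{eq:A0}, and again they determine $P$ up to $n^{O(1)}$ choices. These
polyominoes have total weight at most
$n^{O(1)}(q)_\infty^{-4}\le n^{O(1)}e^{7/\varepsilon}$.

Up to reflection, every remaining $Z$-convex polyomino has an admissible shape, by
Lemmas~\ref{lem:obstruction} and~\ref{lem:shapes}(i). Its weight is at most
$q^{A_0}$, and its shape determines it up to $n^{O(1)}$ choices. The partitions
containing an $i\times j$ rectangle have total weight at most
$q^{ij}/((q)_{\min(i,j)}(q)_\infty)$. By Lemma~\ref{lem:shapes}(iii) and the choice
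of $M_0$, the shapes with $\max(\mu,\nu)\ge M_0$ therefore contribute at most
$n^{O(1)}e^{7/\varepsilon}$.

The other shapes have $\mu,\nu\le M_0$ and $\sum\Ar(\omega)\le\kappa+M_0^2$. They lie
in a fixed compact set of admissible shapes. Cover this set by finitely many
products of the neighbourhoods in Lemma~\ref{lem:ldp}(i) with short intervals for
$\mu$ and $\nu$. Proposition~\ref{prop:max} then gives
$z(n)q^n\le e^{(\kappa+o(1))/\varepsilon}$. Hence
\[
 \log z(n)\le\varepsilon n+(\kappa+o(1))/\varepsilon=(2+o(1))\sqrt{\kappa n}.
\]

For the lower bound, take the shape with $A=\kappa$ and $\Ent=2\kappa$ from
Proposition~\ref{prop:closed}. Fix a small $\theta>0$, and put
$\varepsilon=\sqrt{(\kappa+20\theta)/n}$. Choose four partitions as in
Lemma~\ref{lem:ldp}(ii). Move the sides of the rectangle inwards by
$\theta+O(\varepsilon)$, and by at least $\theta$, so that its side length becomes a
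multiple of $\varepsilon$. These data are realized by a frame with
$w,h=O(1/\varepsilon)$.

By Lemma~\ref{lem:shapes}(i) and (ii), this frame has no $2$-obstruction. In
particular $f^3(0)=\infty$, so it is the frame of a rising polyomino by
\eqref{eq:disjoint}. The polyomino is $Z$-convex by Lemmas~\ref{lem:rising}
and~\ref{lem:obstruction}. Since the original rectangle has sides
$\frac23\log4<1$, its area is at most
$(\kappa+8\theta)/\varepsilon^2+O(1/\varepsilon)$, which is less than $n$ for large
$n$. Adding an east step at the beginning of both $U$ and $\alpha$ keeps the shape
and increases the area by one, so we can make the area exactly $n$. Different
quadruples of partitions give different polyominoes. Thus
\[
 \log z(n)\ge(2\kappa-4\theta)\sqrt{n/(\kappa+20\theta)}
\]
for large $n$. Letting $\theta\to0$ proves Theorem~\ref{thm:area}.

\end{document}
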